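\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathcal Z}
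\newcommand{\CCC}{\mathscr C}
\newcommand{\sq}{\mathsf q}
\newcommand{\vphi}{\varphi}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Classification of pseudodifferential calculi]{Classification of pseudodifferential calculi by the index and the Weyl law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the extensions of a separable unital nuclear $C^*$-algebra by the compact operators that carry an $\R$-action whose generator satisfies a Weyl law with faithful limit. The K-homology class and the Weyl law form a complete invariant, and every class occurs with every faithful KMS functional. The order $0$ calculus of a filtered manifold is an extension of this kind. We deduce a necessary and sufficient condition for an isomorphism of osculating groupoids to lift to the calculi and to the $C^*$-algebras of the tangent groupoids. In particular these algebras do not distinguish tight contact structures from overtwisted ones.
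\end{abstract}
\maketitle

\section*{Introduction}

A filtered manifold $(M,H)$ has a pseudodifferential calculus in which Rockland operators take the place of elliptic ones \cite{vEY}. When $M$ is closed, the operators of order $0$ complete to an extension:
$$0\to\K\to\Psi^*_H(M)\xrightarrow{\ \sigma\ }\Sigma(T_HM)\to0,$$
whose quotient only depends on the osculating groupoid $T_HM$. This extension comes with dynamics. If $\Delta$ is a positive invertible Rockland differential operator of order $m$ and $D=\frac1m\log\Delta$, then $\Ad(e^{itD})$ is an $\R$-action on $\Psi^*_H(M)$. Extending the work of Debord and Skandalis \cite{DS14,DS15}, Cren \cite{Cren} identified its crossed product with an ideal in the algebra of the tangent groupoid:
$$\Psi^*_H(M)\rtimes\R\cong C^*_0(\T^+_HM).$$
He deduced that $\Psi^*_H(M)$ is KK-equivalent to the classical algebra, so that its K-theory does not see the filtration.

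KK-equivalence is however a coarse relation: it does not even detect whether the symbols commute. The question we address is what the dynamical system itself retains, once the symbols are given. Two invariants are apparent. One is the K-homology class of the extension, which computes indices. The other is the functional $\omega$ in the local Weyl law:
$$\Tr(P\,1_{D<s})=\omega(\sigma(P))\,e^{ds}+o(e^{ds}).$$
We show that there is no other invariant and no relation between these two. This holds for any separable unital nuclear algebra of symbols $\Sigma$ with any $\R$-action, and without assuming the universal coefficient theorem. For each $d>0$ we obtain a bijection (Theorem \ref{Main}):
$$\left\{\begin{matrix}\text{calculi over }\Sigma\text{ of dimension }d\\ \text{with }\omega\text{ faithful}\end{matrix}\right\}\Big/\!\sim\ \ \cong\ \ K^1(\Sigma)\times\left\{\begin{matrix}\text{faithful }d\text{-KMS}\\ \text{functionals on }\Sigma\end{matrix}\right\}.$$
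In the geometric case, an equivalence is a unitary that conjugates the two algebras of operators, preserves all the Sobolev spaces, and carries $\Delta$ to $\Delta'$ up to a relatively compact operator.

We then apply this to filtered manifolds of dimension at least $3$. An isomorphism $F\colon T_HM\to T_{H'}M$ of osculating groupoids defines an automorphism $g$ of $TM$. We show in Theorem \ref{Lift} that $F$ lifts to an equivalence of calculi, to a zoom-equivariant isomorphism $C^*_0(\T^+_HM)\cong C^*_0(\T^+_{H'}M)$, or to an isomorphism:
$$C^*(\T^+_HM)\cong C^*(\T^+_{H'}M)$$
of fields over $\R_+$, exactly when $\det g=1$ and $g$ lifts to $\mathrm{Spin}^c(TM)$. The two filtrations need not be diffeomorphic. For instance every cooriented contact structure has the same algebras as an overtwisted one, and Connes' tangent groupoids of all homotopy $7$-spheres have isomorphic $C^*$-algebras. This is the opposite of what happens before completion, where the classical calculus determines the contact manifold $S^*M$ \cite{DuS}.

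Our classification is a version for $\R$-actions of the theorem of Brown, Douglas and Fillmore \cite{BDF}. Their theorem gives a unitary with no control on $D$. Equivariant KK-theory does not give this control either, because it allows the addition of trivial extensions, which destroys the Weyl law. Weyl--von Neumann theorems for flows appear in \cite{KR}, and KMS states were constructed from spectral asymptotics in \cite{GRU}.

The strategy of the proof is the one introduced by Schafhauser \cite{Sch} to classify embeddings into finite algebras, see also \cite{CGSTW,HW}. One first solves the problem modulo an ideal of tracially small elements, and then classifies the lifts by KK-theory, here with the stable uniqueness theorem of Gabe and Szab\'o \cite{GS}. Our ideal consists of the operators that are negligible for the Weyl law. Compared with these works, all the energy scales have to be treated simultaneously and equivariantly. In return, the exponential growth of the spectrum makes the ideal KK-contractible, and this is why the answer is so simple.

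\section{Calculi with a Weyl law}

Until Section \ref{Section:Filtered}, $\Sigma$ is a separable unital nuclear $C^*$-algebra and $\gamma$ is a flow on it, i.e. a pointwise norm-continuous $\R$-action. We write $K^j(\Sigma)=KK^j(\Sigma,\CC)$.

\begin{definition}
A calculus over $(\Sigma,\gamma)$ is an extension:
$$0\to\K(\HH)\to\Psi\xrightarrow{\ \sigma\ }\Sigma\to0,\qquad 1\in\Psi\subset\mathcal L(\HH),$$
together with a self-adjoint operator $D$ on $\HH$, bounded below and with compact resolvent, such that $\Ad(e^{itD})$ is a flow on $\Psi$ lifting $\gamma$. We denote by $[\Psi]\in K^1(\Sigma)$ the class of the extension. The calculus has dimension $d>0$ and Weyl functional $\omega\neq0$ if:
\begin{equation}\label{Weyl}
\forall P\in\Psi,\quad\lim_{s\to+\infty}e^{-ds}\Tr(P\,1_{D<s})=\omega(\sigma(P)).
\end{equation}
\end{definition}

Condition \eqref{Weyl} is equivalent to:
\begin{equation}\label{WeylSmooth}
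\lim_{s\to+\infty}e^{-ds}\Tr(Pf(D-s))=\omega(\sigma(P))\int f(r)\diff(e^{dr})
\end{equation}
for all $P\in\Psi$ and $f\in\CCC^\infty_c(\R)$. Indeed for $P\geq0$ both say that \eqref{WeylSmooth} holds for indicator functions of bounded intervals, and one passes to a half-line by summing a geometric series.

\begin{definition}
An equivalence between two calculi $(\Psi,D)$ and $(\Psi',D')$ is an operator $U\colon\HH\to\HH'$, unitary modulo compact operators, such that:
\begin{itemize}
\item $UP-P'U$ is compact whenever $\sigma(P)=\sigma'(P')$,
\item $t\mapsto e^{itD'}Ue^{-itD}-U$ is a norm-continuous family of compact operators.
\end{itemize}
\end{definition}

\begin{lemma}\label{Regular}
After a compact perturbation of $U$, this family extends to an entire function with compact values. If $U$ has index $0$, it can be made unitary at the same time.
\end{lemma}

\begin{proof}
For the first claim, average $e^{itD'}Ue^{-itD}$ against a Gaussian. If the index is $0$, we can then make $U$ invertible by adding an operator whose matrix in eigenbases of $D$ and $D'$ is finite. The function $k(z)=e^{izD}U^*Ue^{-izD}-1$ is entire with compact values. Take $\lambda$ outside the spectrum of $k(0)$. The set of $z$ for which $k(z)-\lambda$ is not invertible is discrete by the analytic Fredholm theorem. It is invariant under real translations, hence empty. Thus $(1+k(z))^{-1/2}$ is entire and $U(U^*U)^{-1/2}$ works.
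\end{proof}

For such a $U$, the operators $D'U-UD$ and $e^{sD'}Ue^{-sD}-U$, $s\in\R$, are compact.

\begin{lemma}\label{Invariants}
A Weyl functional of dimension $d$ is KMS at inverse temperature $d$. Two equivalent calculi with Weyl laws have the same class, dimension and Weyl functional.
\end{lemma}

\begin{proof}
By Abel summation, $\omega\circ\sigma/\omega(1)$ is the limit of the Gibbs states of $D$ at inverse temperatures $d'\downarrow d$. It is therefore KMS \cite[Prop. 5.3.25]{BR}. An equivalence $U$ conjugates the Busby invariants, so $[\Psi]=[\Psi']$. For $f\in\CCC^\infty_c(\R)$, Fourier inversion and the Riemann--Lebesgue lemma give:
\begin{equation}\label{RL}
\lim_{s\to+\infty}\|f(D'-s)U-Uf(D-s)\|=0.
\end{equation}
Moreover $\|kf(D-s)\|\to0$ for $k$ compact. If $\sigma(P)=\sigma'(P')$, the traces of $Pf(D-s)$ and $P'f(D'-s)$ thus differ by $o(e^{\max(d,d')s})$, and we conclude with \eqref{WeylSmooth}.
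\end{proof}

\begin{theorem}\label{Main}
Let $d>0$. The map $(\Psi,D)\mapsto([\Psi],\omega)$ is a bijection from the equivalence classes of calculi over $(\Sigma,\gamma)$ of dimension $d$ with faithful Weyl functional, onto the pairs formed by an element of $K^1(\Sigma)$ and a faithful positive KMS functional at inverse temperature $d$.
\end{theorem}

Injectivity is proved in Section \ref{Section:Uniqueness} and surjectivity in Section \ref{Section:Range}.

\begin{remark}
Faithfulness is needed. For $\Sigma=\CC^2$ and $\omega=(1,0)$, the counting function of $D$ on the second summand can have any exponent smaller than $d$, and this exponent is a further invariant.
\end{remark}

\section{The ideal of negligible operators}

Replacing $D$ by $dD+\log\omega(1)$ and rescaling $\gamma$, we may assume that $d=1$ and that $\omega$ is a state. The $k$-th eigenvalue of $D$ is then $\log k+o(1)$. Changing it to $\log k$ gives an equivalent calculus with the same Weyl law. We can therefore fix:
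$$\HH=\ell^2(\{1,2,\dots\}),\qquad De_k=(\log k)e_k,\qquad\beta_t=\Ad(e^{itD}).$$
Write $q_s=1_{D<s}$ and $p_n=q_{n+1}-q_n$, so that $\Tr q_s\sim e^s$. We denote the Hilbert--Schmidt norm by $\|\cdot\|_2$.

A matrix $T$ has propagation at most $L$ if $T_{kl}=0$ whenever $|\log k-\log l|>L$. Let $\B$ be the norm closure of the bounded operators of finite propagation. It is the algebra of all operators on which $\beta$ is norm-continuous. This is seen with the averages $\beta_g(T)=\int g(t)\beta_t(T)\diff t$ for $\hat g$ compactly supported. These have finite propagation, and any $T$ of finite propagation equals $\beta_g(T)$ for such a $g$.

\begin{definition}
An operator $T\in\B$ is negligible if $\|Tq_s\|_2=o(e^{s/2})$. We denote by $\N$ the set of these operators and put $\Q=\B/\K$, $\I=\N/\K$.
\end{definition}

The set $\N$ is a closed invariant left ideal containing $\K$. It is a right ideal too, since $Sq_s=q_{s+L}Sq_s$ if $S$ has propagation at most $L$.

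\begin{lemma}\label{Local}
If $T$ has propagation at most $L$, then $\|T\|\leq(2L+3)\sup_n\|Tp_n\|$, and the same holds for the essential norm with $\limsup$. An operator $T\in\B$ is compact if and only if $\|Tp_n\|\to0$. It is negligible if and only if $\|q_nTq_n\|_2=o(e^{n/2})$.
\end{lemma}

\begin{proof}
For the first claim, write $T$ as a sum of at most $2L+3$ diagonals $\sum_np_{n+j}Tp_n$. The second follows by applying this to $\beta_g(T)$. For the last, note that $\sup_n\|(1-q_{n+L})Tq_n\|\to0$ as $L\to\infty$.
\end{proof}

From now on $\omega$ is a faithful KMS state on $\Sigma$ at inverse temperature $1$.

\begin{definition}
A Weyl morphism is a unital equivariant $*$-homomorphism $\vphi$ from $\Sigma$ to $\Q$ or to $\B/\N$ such that $e^{-s}\Tr(Pq_s)\to\omega(a)$ whenever $P\in\B$ lifts $\vphi(a)$.
\end{definition}

Weyl morphisms are injective because $\omega$ is faithful. Those with values in $\Q$ are exactly the calculi that we have to classify.

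The next lemma is an Eilenberg swindle, as for flasque spaces in coarse geometry \cite{HRY}. The point is that it preserves negligibility.

\begin{lemma}\label{Swindle}
Let $A\subset\B$ be a separable invariant $C^*$-subalgebra. There is a separable invariant KK-contractible $C^*$-algebra $J\subset\N$ that contains $\K$ and $A\cap\N$ and satisfies $AJ\subset J$. The boundary map
$$\partial\colon KK(\Sigma,J/\K)\to KK^1(\Sigma,\K)=K^1(\Sigma)$$
is an isomorphism.
\end{lemma}

\begin{proof}
The isometries $S_0e_k=e_{2k}$ and $S_1e_k=e_{2k-1}$ belong to $\B$. Consider the $*$-homomorphism:
$$\Theta(T)=\sum_{j\geq0}S_0^jS_1\,T\,(S_0^jS_1)^*.$$
It increases the propagation by at most $\log2$, so it preserves $\B$. It preserves $\N$ because $\|\Theta(T)q_s\|_2^2\leq\sum_j\|Tq_{s-j\log2}\|_2^2$. Let $J$ be the smallest $C^*$-algebra containing $\K$ and $A\cap\N$ that is stable under $\beta$, $\Theta$ and multiplication by $A$, $S_i$ and $S_i^*$. It is separable and contained in $\N$. The identity $\Theta=\Ad(S_1)+\Ad(S_0)\circ\Theta$ gives $[\Theta]=1+[\Theta]$ in $KK(J,J)$, so $J$ is KK-contractible. The last claim follows from the six-term sequence, which is exact since $\Sigma$ is nuclear \cite[\S25]{Bla}.
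\end{proof}

We will also need to turn asymptotic relations into exact ones. We do so by letting a parameter grow slowly with the energy, in the spirit of \cite{MT}. Let $\mathfrak A$ be the algebra of bounded continuous paths $y\colon\R_+\to\Q$ on which $\beta$ is continuous for the supremum norm.

\begin{lemma}\label{Reindex}
Let $Y\subset\mathfrak A$ be a separable invariant $C^*$-subalgebra. There is an equivariant $*$-homomorphism $R\colon Y\to\Q$ that sends each constant path to its value, the paths tending to $0$ to $0$, and the paths with values in $\I$ into $\I$.
\end{lemma}

\begin{proof}
Lift paths to $\B$ and apply the averages $\beta_g$. This gives a countable $*$-algebra $Y_0$ over $\mathbb Q[i]$ of bounded continuous paths in $\B$, each of uniformly bounded propagation, whose classes $\dot y$ form a dense subset of $Y$. We can take $Y_0$ stable under $\beta_t$ for rational $t$. We can also arrange that its constant paths and its $\N$-valued paths give dense subsets of the corresponding subalgebras of $Y$.

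Choose $r_n\to\infty$ so slowly that for each $y\in Y_0$:
$$\|y(r_{n+1})-y(r_n)\|\to0,\qquad\|y(r_n)p_n\|\leq\|\dot y(r_n)\|+o(1),$$
and $\|y(r_n)p_n\|_2=o(e^{n/2})$ if $y$ is $\N$-valued. This is possible because, with $r$ in place of $r_n$, the last two estimates hold uniformly for $r$ in a compact interval. Let $R(y)$ be the class of $\sum_ny(r_n)p_n$. By Lemma \ref{Local}, $R$ is a $*$-homomorphism on $Y_0$, and $\|R(y)\|\leq(2L+3)\limsup_r\|\dot y(r)\|$ if $y$ has propagation at most $L$. Applying this to $(y^*y)^k$ and taking $2k$-th roots removes the factor $2L+3$. Hence $R$ extends to $Y$, with the stated properties.
\end{proof}

\section{Classification modulo negligible operators}

Let $\mathscr M=\pi_\omega(\Sigma)''\rtimes\R$, generated by $\Sigma$ and a unitary group $e^{ith}$. It is injective since $\Sigma\rtimes\R$ is nuclear. As $\omega$ is KMS, $\mathscr M$ has a faithful normal semifinite trace \cite{Tak} such that:
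$$\tr(af(h))=\omega(a)\int f(s)e^s\diff s.$$
Put $\sq_s=1_{h<s}$ and $\sq=\sq_0$. The corner $\sq\mathscr M\sq$ has trace $1$ and is hyperfinite by Connes' theorem \cite{Con}. It is generated by the elements $\sq a\sq$, $a\in\Sigma$, and $\sq_{-s}$, $s\geq0$.

For bounded sequences $x_n,y_n\in\mathcal L(q_n\HH)$, write $x_n\approx y_n$ if $\|x_n-y_n\|_2=o(e^{n/2})$. Let $\mathcal R$ be the algebra of bounded sequences modulo $\approx$. Its unit ball is complete for $\limsup e^{-n/2}\|x_n\|_2$. A unital $*$-homomorphism $\mu=(\mu_n)$ into $\mathcal R$ preserves the trace if $e^{-n}\Tr\mu_n(x)\to\tr(x)$. We use the following standard fact: a hyperfinite von Neumann algebra with separable predual and a faithful normal tracial state has such a homomorphism, unique up to conjugation by a sequence of unitaries. In finite dimension this is a comparison of ranks, and the general case follows by a diagonal argument.

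\begin{definition}
A model is a trace-preserving unital $*$-homomorphism $\mu\colon\sq\mathscr M\sq\to\mathcal R$ with $\mu_n(\sq_{-s})\approx q_{n-s}$ for all $s\geq0$. It is coherent if $q_n\mu_{n+1}(\sq a\sq)q_n\approx\mu_n(\sq a\sq)$ for all $a\in\Sigma$.
\end{definition}

\begin{lemma}\label{Models}
Weyl morphisms $\vphi\colon\Sigma\to\B/\N$ correspond bijectively to coherent models $\mu$, through the relation $q_nPq_n\approx\mu_n(\sq a\sq)$ for $P$ lifting $\vphi(a)$.
\end{lemma}

\begin{proof}
By Lemma \ref{Local}, the relation determines $P$ modulo $\N$.

Let $\vphi$ be given and let $\Psi\subset\B$ be the preimage of $\vphi(\Sigma)$. The group $e^{it(D-n)}$ defines a representation $\pi_n$ of $\Psi\rtimes\R$ on $\HH$. There is also a natural map $\pi_\infty\colon\Psi\rtimes\R\to\mathscr M$. The functionals $e^{-n}\Tr(\pi_n(\cdot)q_n)$ are uniformly bounded. By the Weyl law they converge to $\tr(\pi_\infty(\cdot)\sq)$ on the elements $Pf(h)$, $f\in\CCC_c(\R)$, hence everywhere. We can approximate $q_{n-s}$ by $f(D-n)$ in the norm $e^{-n/2}\|\cdot\|_2$. The joint moments of the operators $q_nPq_n$ and $q_{n-s}$ therefore converge to those of the generators $\sq a\sq$ and $\sq_{-s}$. This defines a contractive homomorphism on the algebra they generate, which extends to a model by Kaplansky's density theorem. It is clearly coherent.

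Conversely let $\mu$ be coherent, with representatives such that $\|\mu_n(x)\|\leq\|x\|$. Let $a\in\Sigma$ have Arveson spectrum in $[-L,L]$, with $L$ an integer, so that $a$ moves the spectrum of $h$ by at most $L$. Set:
$$P_a=\sum_n(q_{n+L+1}-q_{n-L})\,\mu_{n+L+1}(\sq a\sq)\,p_n.$$
Then $P_a\in\B$ and $\|P_a\|\leq(2L+1)\|a\|$. Coherence gives $q_nP_ap_{n-k}\approx\mu_n(\sq a\sq)p_{n-k}$ for each $k\geq1$. Since $\Tr q_{n-k}\leq e^{n-k}$, we get $q_nP_aq_n\approx\mu_n(\sq a\sq)$. If $b$ is another such element and $n'=n+L+2$, then:
$$q_nP_aP_bq_n\approx q_n\mu_{n'}(\sq a\sq b\sq)q_n\approx q_n\mu_{n'}(\sq ab\sq)q_n\approx\mu_n(\sq ab\sq).$$
So $a\mapsto P_a+\N$ is a $*$-homomorphism on the dense subalgebra of elements with compact spectrum. Applying the norm bound to $(a^*a)^k$ shows that it is contractive. Its extension to $\Sigma$ is equivariant because $\mu_n(e^{ith}\sq)\approx e^{it(D-n)}q_n$. Finally $e^{-n}\Tr(P_aq_{n-s})\to e^{-s}\omega(a)$, uniformly for $s\in[0,1]$, which is the Weyl law.
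\end{proof}

Given a non-decreasing sequence of integers $\nu(n)\to\infty$, cut each $[n,n+1)$ into $2^{\nu(n)}$ equal intervals. We call fine algebra the commutant $\Z$ of the corresponding spectral projections of $D$. Its elements lie in $\B$, commute with the $q_n$ and are invariant modulo $\K$.

\begin{lemma}\label{Fine}
Two models are conjugate by unitaries $u_n\in q_n\Z$, for some fine algebra $\Z$.
\end{lemma}

\begin{proof}
They are conjugate by unitaries $u_n$, and $[u_n,q_{n-s}]\approx0$ for all $s\geq0$. Let $E_\nu$ be the block diagonal compression for the dyadic intervals of length $2^{-\nu}$. Then $E_\nu(u_n)\approx u_n$ for fixed $\nu$, hence also for some $\nu=\nu(n)$ increasing slowly to infinity. Now $E_{\nu(n)}(u_n)$ lies in the finite dimensional algebra $q_n\Z$, and we replace $u_n$ by the unitary of a polar decomposition there.
\end{proof}

\begin{proposition}\label{Tracial}
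There exists a Weyl morphism $\Sigma\to\B/\N$. Any two are conjugate by a unitary of a fine algebra.
\end{proposition}

\begin{proof}
A model $\mu$ exists: take any trace-preserving homomorphism and conjugate it, using uniqueness for the abelian algebra generated by the $\sq_{-s}$. Let $\varsigma$ be the dual automorphism of $\mathscr M$ that fixes $\Sigma$ and sends $h$ to $h+1$. Since $\tr\circ\varsigma=e^{-1}\tr$, the maps $\mu'_n(x)=q_n\mu_{n+1}(\varsigma x)q_n$ form another model. Lemma \ref{Fine} gives unitaries $w_n\in q_n\Z$ with $\mu'_n\approx w_n^*\mu_nw_n$. Define $v_1=q_1$ and $v_{n+1}=v_nw_n+p_n$. Then $v_n\mu_nv_n^*$ is a coherent model, which proves existence.

Now take two Weyl morphisms. Let $P_i$ and $P'_i$, $i\geq1$, be contractions lifting their values on a dense sequence of the unit ball of $\Sigma$. For $u\in\Z$ put:
$$\delta_n(u)^2=\sum_i2^{-i}\|q_n(uP_i-P'_iu)q_n\|_2^2.$$
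This is non-decreasing in $n$. By Lemmas \ref{Models} and \ref{Fine}, there are unitaries $u_n\in q_n\Z$ with $\delta_n(u_n)\leq\epsilon_ne^{n/2}$, where $\epsilon_n>0$ decreases to $0$. We have to glue them, which we do by interpolating slowly between consecutive ones.

Choose $n_0$ with $\epsilon_{n_0}<1$, and set $\ell_k=\lceil\frac14|\log\epsilon_{n_k}|\rceil$ and $n_{k+1}=n_k+\ell_k$. Write $A_i=q_{n_k}P_iq_{n_k}$. The unitary $w_k=u_{n_k}^*u_{n_{k+1}}$ of $q_{n_k}\Z$ satisfies:
$$\sum_i2^{-i}\|[w_k,A_i]\|_2^2\leq\eta_k^2,\qquad\eta_k=2\epsilon_{n_k}e^{n_{k+1}/2}.$$
For $\kappa\in[0,2\pi]$, let $\arg_\kappa$ be the argument with values in $[\kappa-2\pi,\kappa)$. The mean over $\kappa$ of $|\arg_\kappa z-\arg_\kappa z'|^2$ is at most $c|z-z'|$, with $c$ an absolute constant. Computing in an eigenbasis of $w_k$, the mean of $\|[\arg_\kappa w_k,A_i]\|_2^2$ is thus at most $c\|[w_k,A_i]\|_2\|A_i\|_2$. Hence $w_k=e^{ix_k}$ for a self-adjoint $x_k\in q_{n_k}\Z$ such that:
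$$\|x_k\|\leq2\pi,\qquad\sum_i2^{-i}\|[x_k,A_i]\|_2^2\leq c\,\eta_ke^{n_k/2}.$$
For $n_{k-1}\leq n\leq n_k$ define:
$$v_n=u_{n_k}\exp\Big(i\,\frac{n-n_{k-1}}{\ell_{k-1}}\,x_k\Big)q_n.$$
The two definitions at $n=n_k$ agree, and $\|v_{n+1}q_n-v_n\|\to0$ because $\ell_k\to\infty$. Moreover $\delta_n(v_n)\leq\eta_k+(c\,\eta_ke^{n_k/2})^{1/2}$. This is $o(e^{n/2})$, since $\epsilon_{n_k}e^{\ell_k+\ell_{k-1}}\leq e^2\epsilon_{n_k}^{1/2}$.

The unitary $V=q_{n_0}+\sum_{n\geq n_0}v_{n+1}p_n$ lies in $\Z$. We have $\|(V-v_n)p_{n-j}\|\to0$ for each $j\geq1$, so $Vq_n\approx v_n$ and $\delta_n(V)=o(e^{n/2})$. By Lemma \ref{Local}, every $VP_i-P'_iV$ is negligible.
\end{proof}

\section{Embedding of covariant modules}\label{Section:Embedding}

Fix a Weyl morphism into $\B/\N=\Q/\I$ and identify $\Sigma$ with its image. Let $C\subset\Q$ be a separable unital invariant $C^*$-subalgebra whose image in $\Q/\I$ is $\Sigma$. Put $I=C\cap\I$ and write $\bar c\in\Sigma$ for the class of $c\in C$.

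A covariant module is a countably generated Hilbert $I$-module $\E$, with a continuous $\R$-action $(Y_t)$ compatible with $\beta$ and a unital equivariant representation of $\Sigma$. In KK-theory one is free to add such modules. We show here that they are already present inside $\I$.

\begin{lemma}\label{Greedy}
Let $\lambda\in\R$ and let $S\subset\I$ be separable. There is a partial isometry $z\in\I$ such that, for $c\in C$ and $b\in S$:
$$\beta_t(z)=e^{i\lambda t}z,\qquad z^*cz=\omega(\bar c)z^*z,\qquad z^*zb=b,\qquad z^*b=0.$$
\end{lemma}

\begin{proof}
We first construct the initial projection. Let $B_1,B_2,\dots\in\N$ lift a dense sequence of $S$, and let $\nu\geq1$. Take the eigenvectors of $p_nB_iB_i^*p_n$, $i\leq\nu$, with eigenvalue at least $1/\nu$. Split each of them according to the partition of $[n,n+1)$ into $\nu$ equal intervals. The resulting vectors span a space of dimension $o(e^n)$, and this remains true if $\nu=\nu(n)\to\infty$ slowly enough. Let $E$ be the projection on the sum of these spaces. Then $\Tr(Eq_n)=o(e^n)$, and each $(1-E)B_i$ is compact by Lemma \ref{Local}.

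If $E$ has finite rank, take $z=0$. Otherwise $E\HH$ has an orthonormal basis $(v_k)$ such that the spectral support of $v_k$ for $D$ is within $o(1)$ of a number $s_k$. We order it so that $s_k$ is non-decreasing, and then $k=o(e^{s_k})$.

Let $P_1=1,P_2,\dots\in\B$ lift a dense sequence $(c_i)$ of $C$. We choose unit vectors $w_k$ inductively. Given $\nu$, consider the spectral subspace of $D$ for $[s_k+\lambda,s_k+\lambda+1/\nu)$. Its dimension is of order $e^{s_k}$, and by the Weyl law the normalized trace of the compression of $P_i$ to it tends to $\omega(\bar c_i)$. Inside it, impose orthogonality to $E\HH$ and to $P_iw_l$, $P_i^*w_l$ for $i\leq\nu$ and $l<k$. These are $o(e^{s_k})$ conditions, so the normalized traces on the remaining space have the same limits. For a random unit vector $w$ in a space of dimension $N$, the mean of $\langle P_iw,w\rangle$ is the normalized trace and its variance is at most $\|P_i\|^2/N$. Thus for $k\geq k(\nu)$, whatever the previous choices, the remaining space contains a unit vector $w_k$ with:
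$$|\langle P_iw_k,w_k\rangle-\omega(\bar c_i)|\leq1/\nu,\qquad i\leq\nu.$$
Let $\nu\to\infty$ with $k$ accordingly, discarding finitely many $k$. Define the partial isometry $Z$ by $Zv_k=w_k$.

It has finite propagation and is negligible. By construction $Z^*E=0$, and $Z^*P_iZ-\omega(\bar c_i)Z^*Z$ is compact. The Arveson spectrum of $Zp_n$ lies within $o(1)$ of $\lambda$, so Bernstein's inequality gives $\|(\beta_t(Z)-e^{i\lambda t}Z)p_n\|\to0$. The class $z$ of $Z$ has the required properties.
\end{proof}

Let $(\HH_\omega,\Omega)$ be the GNS representation of $\omega$, with its canonical $\R$-action. Let $(\lambda_k)$ list every rational number infinitely often, and let $\R$ act on $\ell^2$ by $e_k\mapsto e^{i\lambda_kt}e_k$. We get a covariant module:
$$\F=\HH_\omega\otimes\ell^2\otimes I.$$
The representation of $\Sigma$ on $\HH_\omega\otimes\ell^2$ is faithful and has infinite multiplicity, and $\Sigma$ is nuclear. Kasparov's absorption theorem \cite[Thm. 6]{Kas80} then says the following. For any countably generated $\E$ with a unital representation of $\Sigma$, there are unitaries $V_n\colon\E\oplus\F\to\F$ such that, for each $a\in\Sigma$, $V_na-aV_n$ is compact and tends to $0$ in norm.

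\begin{proposition}\label{Embedding}
For every covariant module $\E$ there is an equivariant right $I$-linear map $W\colon\E\to\I$ such that:
$$W(\xi)^*W(\eta)=\langle\xi,\eta\rangle,\qquad W(\bar c\,\xi)=c\,W(\xi)\quad(c\in C).$$
\end{proposition}

\begin{proof}
We start with $\F$. Choose $z_k$ inductively by Lemma \ref{Greedy}, with $\lambda=\lambda_k$ and $S=I\cup\bigcup_{l<k}Cz_l$. The formula $W_0(\bar c\,\Omega\otimes e_k\otimes b)=cz_kb$ preserves inner products, so it is well defined and solves the problem for $\F$.

For a general $\E$, take a unit vector $g\in L^2(\R)$ that is continuous and compactly supported, and an isometry $V\colon\E\to\F$. Define an isometry $\widetilde V\colon\E\to L^2(\R)\otimes\F$ by:
$$(\widetilde V\xi)(s)=g(s)\,Y_sVY_{-s}\xi.$$
Give $L^2(\R)$ the translation action. Then:
$$\|Y_t\widetilde V-\widetilde VY_t\|\leq\|g(\cdot-t)-g\|,\qquad\|[a,\widetilde V]\|\leq\sup_{s\in\operatorname{supp}g}\|[\gamma_{-s}(a),V]\|.$$
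We make the first quantity small by the choice of $g$, and then the second by Kasparov's theorem. The generator of translations is arbitrarily close in norm to a diagonal operator with rational eigenvalues. After this replacement, $L^2(\R)\otimes\F$ is isomorphic to $\F$.

We thus get isometries $V_n\colon\E\to\F$ that asymptotically commute with $\Sigma$, and with $Y_t$ uniformly for $|t|\leq1$. As $\F$ is a sum of infinitely many copies of itself, we can make their ranges orthogonal. Rotating $V_n$ into $V_{n+1}$ gives a norm-continuous path $(V_r)_{r\geq0}$ with the same properties. The paths $y_\xi(r)=W_0(V_r\xi)$ belong to $\mathfrak A$. Apply Lemma \ref{Reindex} to the invariant algebra generated by them and by $C$, and set $W(\xi)=R(y_\xi)$.
\end{proof}

Note that $I\,W(\E)=0$. The map $(b,\xi)\mapsto b+W(\xi)$ therefore preserves inner products and induces an equivariant $*$-homomorphism:
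$$j\colon\K(I\oplus\E)\to\I.$$
Let $C$ act on $I\oplus\E$ by $\rho(c)=c\oplus\bar c$. Then $j(\rho(c)k)=c\,j(k)$, and $j(\rho(b))=b$ for $b\in I$.

Call a unital representation $\psi$ of $\Sigma$ on $I\oplus\E$ admissible if $\psi(\bar c)-\rho(c)$ is compact for all $c\in C$. In this case the formula:
$$\psi^\sharp(\bar c)=c+j\big(\psi(\bar c)-\rho(c)\big)$$
defines a unital $*$-homomorphism $\psi^\sharp\colon\Sigma\to\Q$ lifting the given Weyl morphism. For $u=1+k$ with $k$ compact, put $u^\sharp=1+j(k)$. Expanding both sides gives:
\begin{equation}\label{Sharp}
\begin{gathered}
u^\sharp\psi_1^\sharp(a)-\psi_2^\sharp(a)u^\sharp=j\big(u\psi_1(a)-\psi_2(a)u\big),\\
\beta_t\circ\psi^\sharp\circ\gamma_{-t}=(\Ad Y_t\circ\psi\circ\gamma_{-t})^\sharp.
\end{gathered}
\end{equation}

\section{Construction of the equivalence}\label{Section:Uniqueness}

We need two results on equivariant KK-theory. The first is Kasparov's theorem that the forgetful map $KK^\R\to KK$ is an isomorphism \cite[\S5]{Kas88}. The second is the stable uniqueness theorem, which we state for trivial cocycles and in terms of modules.

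\begin{theorem}[Gabe, Szab\'o \cite{GS}]\label{GabeSzabo}
Let $I$ be a separable $C^*$-algebra with a flow. Let $\vphi,\psi\colon\Sigma\to M(I)$ be equivariant $*$-homomorphisms that agree modulo $I$, with $[\vphi,\psi]=0$ in $KK^\R(\Sigma,I)$. Then there are a countably generated equivariant Hilbert $I$-module $\E$, a possibly non-unital equivariant representation $\theta$ of $\Sigma$ on $\E$, and a norm-continuous path of unitaries $u_r\in1+\K(I\oplus\E)$ such that, for all $a\in\Sigma$ and as $r\to\infty$:
$$\|u_r(\vphi\oplus\theta)(a)-(\psi\oplus\theta)(a)u_r\|\to0,\qquad\sup_{|t|\leq1}\|Y_tu_rY_{-t}-u_r\|\to0.$$
\end{theorem}

\begin{proof}[Proof of injectivity in Theorem \ref{Main}]
Let $\vphi,\psi\colon\Sigma\to\Q$ be Weyl morphisms with the same class in $K^1(\Sigma)$. We look for an invariant unitary of $\Q$ conjugating them, since any lift of it is an equivalence. By Proposition \ref{Tracial} we may assume that they agree modulo $\I$.

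Apply Lemma \ref{Swindle} to the algebra $A$ generated by the preimages of $\vphi(\Sigma)$ and $\psi(\Sigma)$. Then $C=(A+J)/\K$ and $I=J/\K$ are as in Section \ref{Section:Embedding}. The inclusion $I\subset C$ sends $[\vphi,\psi]\in KK(\Sigma,I)$ to $[\vphi]-[\psi]\in KK(\Sigma,C)$. By naturality of the boundary map, $\partial[\vphi,\psi]$ is the difference of the classes of the two extensions, which is $0$. As $\partial$ is injective, $[\vphi,\psi]$ vanishes in $KK(\Sigma,I)$, hence in $KK^\R(\Sigma,I)$.

Take $\E$, $\theta$ and $u_r$ from Theorem \ref{GabeSzabo}. The invariant projection $1\oplus\theta(1)$ asymptotically commutes with $u_r$. Compressing by it, we may assume that $\theta$ is unital, with $u_r$ now only asymptotically unitary. Then $\E$ is a covariant module. The representations $\vphi\oplus\theta$ and $\psi\oplus\theta$ are admissible, with $(\vphi\oplus\theta)^\sharp=\vphi$ and $(\psi\oplus\theta)^\sharp=\psi$. By \eqref{Sharp}, the path $u_r^\sharp$ asymptotically intertwines $\vphi$ and $\psi$. It is asymptotically unitary and asymptotically invariant, so it belongs to $\mathfrak A$. Lemma \ref{Reindex} sends it to the unitary we wanted.
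\end{proof}

\section{Range of the invariants}\label{Section:Range}

KK-theory produces representations that need not be unital. To accommodate them, we apply the previous sections to $\Sigma^+=\Sigma\oplus\CC$, with the faithful KMS state $\frac12(\omega\oplus1)$. Representations of $\Sigma$ are extended to unital ones of $\Sigma^+$.

\begin{proposition}\label{Existence}
There exists a Weyl morphism $\Sigma^+\to\Q$.
\end{proposition}

\begin{proof}
Start from a Weyl morphism into $\B/\N$, given by Proposition \ref{Tracial}. Apply Lemma \ref{Swindle} to a separable unital invariant $A\subset\B$ with the same image, and put $C=(A+J)/\K$, $I=J/\K$. The class of the extension $C$ in $KK^1(\Sigma^+,I)$ comes from $KK^1(\Sigma^+,J)=0$. This extension therefore splits after addition of a trivial one \cite[\S17.6]{Bla}, which by Kasparov's absorption theorem we can take to be the one given by $\F$. So there is an admissible representation $\psi$ on $\G=I\oplus\F$.

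It remains to make $\psi$ equivariant. Let $\psi_s=\Ad Y_s\circ\psi\circ\gamma_{-s}$. The representation $(\widetilde\psi(a)\xi)(s)=\psi_s(a)\xi(s)$ makes $L^2(\R)\otimes\G$ a covariant module. We have $\psi_s(\bar c)=\rho(c)+k_c(s)$, where $k_c\colon\R\to\K(\G)$ is bounded and norm-continuous.

Consider the norm closure of the classical order $0$ operators on $\R$ whose kernels have compact support in $(-1,1)^2$. There is an isometry $T$ of $L^2(\R)$, of index $-1$, with $T-1$ in this closure: take a unimodular symbol equal to $1$ for $\xi<0$ and winding once for $\xi>0$. Let $g$ be a unit vector spanning its cokernel, and let $T_r$, $g_r$ be the images of $T$, $g$ under the dilation of ratio $e^r$. Conjugation by the affine group is norm-continuous at $T$. Hence the unitaries:
$$U_r=(g_r,T_r)\colon\CC\oplus L^2(\R)\to L^2(\R)$$
depend continuously on $r$ and asymptotically commute with the translations by $|t|\leq1$. The representations $\psi^r=U_r^*\widetilde\psi\,U_r$ on:
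$$\G\oplus(L^2(\R)\otimes\G)=I\oplus\E,\qquad\E=\F\oplus(L^2(\R)\otimes\G),$$
are thus asymptotically equivariant.

They are also admissible. Indeed the entries of $\psi^r(\bar c)-\rho(c)$ are $g_r^*k_cg_r$, $g_r^*k_cT_r$, $T_r^*k_cg_r$ and $T_r^*[k_c,T_r]$. They only involve $k_c$ on a compact interval, where it is a uniform limit of sums of terms $f\otimes k$ with $f\in\CCC_c(\R)$ and $k$ compact. Since $[f,T_r]$ is compact, so are the four entries.

By \eqref{Sharp}, $(\psi^r)^\sharp$ is a continuous and asymptotically equivariant path of $*$-homomorphisms $\Sigma^+\to\Q$, all lifting the given Weyl morphism. Lemma \ref{Reindex} turns it into an equivariant lift.
\end{proof}

\begin{lemma}\label{Perturb}
If $B\in\N$ is self-adjoint and $f\in\CCC_c^\infty(\R)$, the trace norm of $X_s=f(D+B-s)-f(D-s)$ is $o(e^s)$.
\end{lemma}

\begin{proof}
The Dyson series shows that $e^{it(D+B)}-e^{itD}\in\N$. By Fourier inversion and dominated convergence, $\|X_sq_{s+L}\|_2=o(e^{s/2})$ for each $L$. The operators $X_s(D-s)$ are uniformly bounded, so $\|X_s(1-q_{s+L})\|=O(1/L)$. Finally $X_s$ has rank $O(e^s)$.
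\end{proof}

\begin{proof}[Proof of surjectivity in Theorem \ref{Main}]
Let $\vphi$ be given by Proposition \ref{Existence}. We modify the class of its restriction to $\Sigma$ by an arbitrary $x\in K^1(\Sigma)$. Apply Lemma \ref{Swindle} to the preimage of $\vphi(\Sigma^+)$ to get new algebras $C$ and $I$, and choose $\kappa\in KK^\R(\Sigma,I)$ with $\partial\kappa=x$.

By Thomsen's description of equivariant KK-theory \cite[Thm. 3.5]{Tho}, $\kappa$ is given by two covariant structures $(\theta_1,Y^1)$ and $(\theta_0,Y^0)$ on one module $\E$. Here $\theta_1-\theta_0$ has compact values and $Y^1_tY^0_{-t}$ is a norm-continuous path in $1+\K(\E)$. Apply Proposition \ref{Embedding} to $(\E,\theta_0,Y^0)$ and set:
$$\psi=(\vphi\oplus\theta_1)^\sharp,\qquad w_t=(1\oplus Y^1_tY^0_{-t})^\sharp.$$
The pair $(\psi,\vphi)$ represents $j_*\kappa$, and $j$ extends the inclusion of $I$. The extension classes of $\psi|_\Sigma$ and $\vphi|_\Sigma$ therefore differ by $x$. By \eqref{Sharp}, $w$ is a cocycle in $1+\I$ and $\psi$ is equivariant for $\Ad w_t\circ\beta_t$.

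We can make $w$ smooth in the usual way. Let $g$ be a smooth probability density supported near $0$, and let $v$ be the unitary part of the invertible element $\int g(t)w_t\diff t$. Then $v^*w_t\beta_t(v)$ is a smooth cocycle, whose derivative at $0$ is the class of $iB$ for a self-adjoint $B\in\N$. After conjugating by $v^*$, the map $\psi$ is equivariant for the flow generated by $D+B$, and still agrees with $\vphi$ modulo $\I$.

The invariant projection $\psi(1_\Sigma)$ lifts to a projection $E$ that is smooth for this flow. The commutator $[D+B,E]$ is compact, so it vanishes after a compact change of $B$. On $E\HH$ we obtain a calculus over $\Sigma$ with the required class. By Lemma \ref{Perturb} its Weyl functional is $\omega/2$. Adding a constant to the generator gives any positive multiple of $\omega$.
\end{proof}

An equivalence $V$ from a calculus to itself commutes with $\Sigma$ in the Calkin algebra. It thus defines an extension of $\Sigma\otimes\CCC(S^1)$, whose class we write $([\Psi],[V])\in K^1(\Sigma)\oplus K^0(\Sigma)$. Up to sign, the index of $V$ is the pairing of $[V]$ with the unit.

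\begin{corollary}\label{SelfEq}
For a calculus with faithful Weyl functional, every $y\in K^0(\Sigma)$ is the class of a self-equivalence. If $\Sigma$ has a character, the equivalences in Theorem \ref{Main} can be chosen unitary.
\end{corollary}

\begin{proof}
Take a calculus over $\Sigma\otimes\CCC(S^1)$ with class $([\Psi],y)$, whose Weyl functional is the product of $\omega$ and the Haar probability measure. Its restriction to $\Sigma$ is equivalent to the given calculus, and the generator of $\CCC(S^1)$ provides $V$. Taking for $y$ the multiples of a character, we can correct the index of any equivalence and apply Lemma \ref{Regular}.
\end{proof}

Theorem \ref{Main} already has content for the trivial flow. It then says that a spectral triple is determined, modulo relatively compact operators, by its K-homology class and its noncommutative integrals.

\begin{corollary}
Let $\mathsf D$ and $\mathsf D'$ be the invertible operators of two odd spectral triples over a separable unital nuclear $C^*$-algebra $A$, with the same class in $K^1(A)$. Assume that $\lambda^{-d}\Tr(a\,1_{0<\pm\mathsf D<\lambda})$ and $\lambda^{-d}\Tr(a\,1_{0<\pm\mathsf D'<\lambda})$ converge, for some $d>0$, to the same faithful functionals $\tau_\pm(a)$. Then there is an operator $U$, unitary and commuting with $A$ modulo compact operators, such that $\mathsf D'U\mathsf D^{-1}-U$ is compact.
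\end{corollary}

\begin{proof}
If $[\mathsf D,a]$ is bounded, then $[(\lambda+\mathsf D^2)^{-1},a]$ is compact with norm $O((1+\lambda)^{-3/2})$. Integrating over $\lambda\geq0$ shows that $[\log|\mathsf D|,a]$ is compact. The compressions of $A$ to the positive and negative spectral subspaces are thus calculi for the trivial flow, with generator $\log|\mathsf D|$ and opposite classes. Apply Theorem \ref{Main} and Lemma \ref{Regular} to each of them.
\end{proof}

\section{The invariants of a filtered manifold}\label{Section:Filtered}

Let $(M,H)$ be a closed connected filtered manifold of homogeneous dimension $Q>0$. Its tangent groupoid $\T^+_HM$ deforms $M\times M$, for $t>0$, to the osculating groupoid $T_HM$ at $t=0$. This gives an exact sequence:
\begin{equation}\label{Tangent}
0\to\CCC_0(\R^*_+,\K)\to C^*(\T^+_HM)\to C^*(T_HM)\to0.
\end{equation}
We view the elements of the middle algebra as families $(x_t)_{t>0}$ of compact operators on $L^2(M)$. The trivial representations of the osculating groups define a map $\varepsilon$ from the last two algebras to $\CCC(M)$. Its kernels are $C^*_0(\T^+_HM)$ and $C^*_0(T_HM)$.

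Let $\Delta$ be a positive invertible Rockland differential operator of even order $m$, with principal symbol $\Delta_0$. Put $D=\frac1m\log\Delta$ and $D_0=\frac1m\log\Delta_0$.

\begin{theorem}[Cren \cite{Cren}]\label{Cren}
The maps $\Ad(e^{isD})$ form a flow on $\Psi^*_H(M)$, and there are compatible isomorphisms:
$$\Psi^*_H(M)\rtimes\R\cong C^*_0(\T^+_HM),\qquad\Sigma(T_HM)\rtimes\R\cong C^*_0(T_HM),$$
that identify the dual action with the zoom action.
\end{theorem}

The generators of the crossed product correspond to the families $Pf(D+\log t)$, with $P\in\Psi^*_H(M)$ and $f\in\CCC_0(\R)$, whose value at $t=0$ is $\sigma(P)f(D_0)$. In particular $\Sigma(T_HM)$ is nuclear. It also has characters, coming from the non-trivial characters of the osculating groups.

The density bundles of $\mathfrak t_HM=\bigoplus H^j/H^{j-1}$ and of $TM$ are canonically isomorphic. Restricting a convolution kernel on $T_HM$ to the units and integrating over $M$ thus defines the Plancherel trace $\tau_0$ on $C^*(T_HM)$. It is faithful, since the osculating groups are amenable and their $C^*$-algebras form a continuous field.

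\begin{proposition}\label{WeylFiltered}
For $x$ in the Pedersen ideal of $C^*_0(\T^+_HM)$, we have $t^Q\Tr(x_t)\to\tau_0(x_0)$ as $t\to0$. The calculus $(\Psi^*_H(M),D)$ has dimension $Q$ and a faithful Weyl functional $\omega$, given by:
$$\tau_0(af(D_0))=\omega(a)\int f(r)\diff(e^{Qr}),\qquad f\in\CCC_c(\R).$$
\end{proposition}

\begin{proof}
Put $\tau_t(x)=t^Q\Tr(x_t)$ for $t>0$. If $x$ is a smooth kernel in the Debord--Skandalis ideal, which is dense in $C^*_0(\T^+_HM)$ \cite{Cren}, then $\tau_t(x)$ is the integral of $x$ over the units at time $t$. It is thus continuous on $[0,1]$. For two such kernels $x,y$ and any $a,b\in C^*_0(\T^+_HM)$ we have:
$$|\tau_t(axyb)|=|\tau_t(y\,ba\,x)|\leq\|ba\|\,\tau_t(x^*x)^{1/2}\tau_t(y^*y)^{1/2}.$$
Approximating $ba$ by smooth kernels shows that $\tau_t(axyb)$ is continuous. These products span a dense ideal, which contains the Pedersen ideal.

We apply this to $Pf(D+\log t)$ with $f\in\CCC_c(\R)$ and $t=e^{-s}$. We get that $e^{-Qs}\Tr(Pf(D-s))$ tends to $\tau_0(\sigma(P)f(D_0))$. Translating $f$ shows that this limit, as a measure in $f$, is a multiple of $\diff(e^{Qr})$. This is \eqref{WeylSmooth}. If $\omega(a^*a)=0$ then $af(D_0)=0$ for all $f$, so $a=0$.
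\end{proof}

We now compare two filtrations $H$ and $H'$ on $M$. The case of two diffeomorphic manifolds reduces to this one. Let $F\colon T_HM\to T_{H'}M$ be a smooth isomorphism of bundles of graded groups over the identity. It induces isomorphisms $F_*$ of the groupoid algebras and of the symbol algebras. After choosing splittings of the filtrations, $F$ becomes an automorphism $g$ of $TM$. Neither $\det g$ nor the homotopy class of $g$ depends on the splittings.

Fix a Riemannian metric. The lifts to $\mathrm{Pin}^c(T_xM)$ of the orthogonal part of $g_x$ form a circle bundle over $M$, and we denote by $L_g$ the associated line bundle. We say that $g$ lifts to $\mathrm{Spin}^c(TM)$ if $\det g>0$ and $L_g$ is trivial. This holds if $g$ is homotopic to the identity. Let $\ind_H\in K^0(C^*(T_HM))$ be the class of \eqref{Tangent}.

\begin{proposition}\label{IndexClass}
If $\dim M\geq3$, the following are equivalent:
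\begin{itemize}
\item[a)] $g$ lifts to $\mathrm{Spin}^c(TM)$,
\item[b)] $F_*$ identifies $\ind_H$ and $\ind_{H'}$,
\item[c)] $F_*$ identifies their restrictions to $C^*_0(T_HM)$ and $C^*_0(T_{H'}M)$,
\item[d)] $F_*$ identifies $[\Psi^*_H(M)]$ and $[\Psi^*_{H'}(M)]$.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem \ref{Cren} and the naturality of the Connes--Thom KK-equivalence \cite{FS}, $[\Psi^*_H(M)]$ corresponds to the restriction of $\ind_H$. So c) and d) are equivalent.

The adiabatic groupoid of $T_HM$ gives a KK-equivalence from $\CCC_0(\mathfrak t^*_HM)$ to $C^*(T_HM)$. It is natural under $F$ and compatible with the removal of the trivial representations. By the index theorem for filtered manifolds, it carries $\ind_H$ to the Dolbeault class $[\bar\partial]$ of $T^*M$, see \cite{Moh,Ewert} and the last section of \cite{Cren}. It remains to compute the action of $g$ on $[\bar\partial]$.

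The Bott element is a $\CCC(M)$-linear KK-equivalence between $\CCC_0(T^*M)$ and the sections of the Clifford bundle, and it is invariant under orthogonal automorphisms \cite{Kas88}. On the Clifford bundle, such an automorphism is locally the graded conjugation by a lift to $\mathrm{Pin}^c$. It therefore acts in KK-theory as the graded line bundle of its lifts. So $g$ multiplies $[\bar\partial]$ by $\operatorname{sign}(\det g)[L_g]$, and a) $\Rightarrow$ b) $\Rightarrow$ c).

If c) holds, this multiplication fixes the restriction of $[\bar\partial]$ to $T^*M\setminus M$. By Poincar\'e duality $\operatorname{sign}(\det g)[L_g]=1$ in $K^0(S^*M)$. Hence $\det g>0$ and $c_1(L_g)$ vanishes on $S^*M$. As $\dim M\geq3$, the map $H^2(M,\mathbb Z)\to H^2(S^*M,\mathbb Z)$ is injective, so $L_g$ is trivial.
\end{proof}

\section{Isomorphisms of tangent groupoid algebras}

We first recover the whole algebra of the tangent groupoid from the calculus. Fix $\chi\in\CCC^\infty(\R)$ equal to $1$ near $-\infty$ and to $0$ near $+\infty$, and write $\chi_t=\chi(D+\log t)$.

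\begin{lemma}\label{Whole}
For $a\in\CCC(M)$, the family $(a\chi_t)_{t>0}$ belongs to $C^*(\T^+_HM)$ and its image by $\varepsilon$ is $a$.
\end{lemma}

\begin{proof}
It suffices to show that $x-a\chi\in C^*_0(\T^+_HM)$ when $x$ is a smooth compactly supported kernel and $a=\varepsilon(x)$. Let $r$ be the depth of the filtration. For some constant $c$ we have:
$$\|x_t\,t^m\Delta\|\leq c,\qquad\|(x_t-a)u\|\leq c\sum_{w=1}^r\|(te^D)^wu\|.$$
The first estimate holds because $t^m\Delta$ is a differential operator on the groupoid. For the second, use exponential coordinates. For small $t$, $x_t$ is an average of the flows of vector fields $\sum\xi_jt^{w_j}X_j$, with $X_j\in\Gamma(H^{w_j})$ and $\xi$ bounded, of total weight $a+O(t)$. The estimate follows since $X_je^{-w_jD}$ is bounded.

Now put $\chi^R_t=\chi(D+\log t+R)$ and write:
$$x-a\chi=(x-a)\chi^R+x(1-\chi^{-R})+x(\chi^{-R}-\chi^R)+a(\chi^R-\chi).$$
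The first two terms are $O(e^{-R})$. The last two are in $C^*_0(\T^+_HM)$ by Theorem \ref{Cren}.
\end{proof}

Given $F$, we choose $\Delta$ and $\Delta'$ so that their principal symbols correspond under $F$. One can for instance take them of the form $1+\sum A_j^*A_j$.

\begin{theorem}\label{Lift}
Let $M$ be a closed connected manifold of dimension at least $3$, and let $F\colon T_HM\to T_{H'}M$ and $g$ be as above. The following are equivalent:
\begin{itemize}
\item[i)] $\det g=1$ and $g$ lifts to $\mathrm{Spin}^c(TM)$.
\item[ii)] There is a unitary equivalence $U$ from $(\Psi^*_H(M),D)$ to $(\Psi^*_{H'}(M),D')$, the symbol algebras being identified by $F_*$.
\item[iii)] $F_*$ lifts to a $\CCC_0(\R_+)$-linear isomorphism $C^*_0(\T^+_HM)\to C^*_0(\T^+_{H'}M)$ that is equivariant for the zoom actions.
\item[iv)] $F_*$ lifts to a $\CCC_0(\R_+)$-linear isomorphism $C^*(\T^+_HM)\to C^*(\T^+_{H'}M)$.
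\end{itemize}
In this case $U$ can be chosen to map the Sobolev spaces of $H$ onto those of $H'$, with $\Delta'U\Delta^{-1}-U$ compact.
\end{theorem}

\begin{proof}
The map $F_*$ changes the Plancherel trace by the factor $|\det g|^{-1}$. If i) holds, the two calculi thus have the same invariants by Propositions \ref{WeylFiltered} and \ref{IndexClass}. Theorem \ref{Main}, Corollary \ref{SelfEq} and Lemma \ref{Regular} give ii) and the last assertion. If ii) holds, conjugation by $U$ at each $t>0$ gives iii), by \eqref{RL} and Theorem \ref{Cren}.

Both iii) and iv) give a $\CCC_0(\R_+)$-linear isomorphism of the ideals $C^*_0$. Such a map preserves the Pedersen ideal and the trace at each $t>0$. It therefore preserves $\tau_0$, so $|\det g|=1$. It also induces the identity of $\CCC_0(\R^*_+,\K)$ in KK-theory, so condition c) of Proposition \ref{IndexClass} holds. This gives i).

It remains to deduce iv) from i). Use the unitary $U$ to identify the two calculi, so that $D-D'$ is compact and the two ideals $C^*_0$ are the same algebra $E_0$. We get two representations $\pi,\pi'$ of $\CCC(M)$, which agree modulo $\K$. The proof of \eqref{RL} applies to $\chi$, because $\chi$ has a compactly supported derivative and $e^{isD}-e^{isD'}=O(s)$. By Lemma \ref{Whole} the two groupoid algebras are then:
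$$E=E_0+\pi(\CCC(M))\chi,\qquad E'=E_0+\pi'(\CCC(M))\chi.$$

We claim that $U$ can be chosen so that $[\pi,\pi']=0$ in $K^0(\CCC(M))$. For $x\in E$, the operators $x_t$ converge $*$-strongly to $\pi(\varepsilon(x))$ as $t\to0$. So the cone $\CCC_0(\R_+,\K)$ is an ideal in:
$$\widehat E=E+\CCC_0(\R_+,\K)=E'+\CCC_0(\R_+,\K).$$
The subalgebras $E$ and $E'$ give two maps from $C^*(T_HM)$ to $\widehat E/\CCC_0(\R^*_+,\K)$. They agree modulo the ideal $\K$, since they agree on the essential ideal $C^*_0(T_HM)$. They act on $\K$ by $\pi\circ\varepsilon$ and $\pi'\circ\varepsilon$. Taking boundaries, we get $\ind_H-\ind_{H'}=\pm\varepsilon^*[\pi,\pi']$. This vanishes by Proposition \ref{IndexClass}, so $[\pi,\pi']$ is in the image of the boundary map $K^1(C^*_0(T_HM))\to K^0(\CCC(M))$.

By Lemma \ref{Whole}, $C^*(T_HM)$ contains the cone of $\CCC(M)$, generated by $\CCC(M)$ times the functions of $D_0$. The boundary map is thus the restriction to $\CCC(M)\rtimes\R\subset\Sigma(T_HM)\rtimes\R$. By the Connes--Thom isomorphism, $[\pi,\pi']$ is the restriction to $\CCC(M)$ of some $y\in K^0(\Sigma(T_HM))$. As $\pi$ and $\pi'$ are unital, $y$ pairs trivially with the unit. Corollary \ref{SelfEq} then gives a unitary self-equivalence $V$ of class $y$, and $[V\pi V^*,\pi]=\pm y|_{\CCC(M)}$. Composing $U$ with $V$ or $V^*$ proves the claim.

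The representations $\pi$ and $\pi'$ are unital, faithful, and contain no non-zero compact operator. By a theorem of Dadarlat and Eilers \cite[Thm. 3.12]{DE}, the vanishing of $[\pi,\pi']$ gives a norm-continuous path of unitaries $v_r\in1+\K$ with $v_r\pi(a)v_r^*\to\pi'(a)$. Choose a continuous function $r(t)$ tending to infinity as $t\to0$, so slowly that:
$$\|(v_{r(t)}-1)\,1_{D\geq-\frac12\log t}\|\to0.$$
Modulo $\CCC_0(\R^*_+,\K)$, conjugation by $v_{r(t)}$ fixes $E_0$ and sends $\pi(a)\chi$ to $\pi'(a)\chi$. It maps $E$ onto $E'$, which is iv).
\end{proof}

The condition $|\det g|=1$ is only a normalization, since composing $F$ with a fiberwise dilation of ratio $\lambda(x)$ multiplies $\det g$ by $\lambda^Q$. What is left is a homotopical condition.

\begin{corollary}
Two cooriented contact structures on a closed connected manifold that are homotopic as almost contact structures have unitarily equivalent Heisenberg calculi and isomorphic tangent groupoid algebras. In particular, every cooriented contact structure shares these algebras with an overtwisted one.
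\end{corollary}

\begin{proof}
The homotopy gives an isomorphism $F$ with $g$ homotopic to the identity, which we normalize as above. Every homotopy class of almost contact structures contains an overtwisted contact structure \cite{Eli,BEM}.
\end{proof}

For the trivial filtration, $\Sigma=\CCC(S^*M)$, the flow is trivial and $\omega$ is the Liouville measure up to a dimensional constant. Theorem \ref{Main} then reads as follows.

\begin{corollary}
Let $M$ and $M'$ be closed Riemannian manifolds. A homeomorphism $S^*M\to S^*M'$ is induced by a unitary equivalence of the classical calculi if and only if it preserves the Liouville measure and the K-homology class of the pseudodifferential extension.
\end{corollary}

\begin{example}
Let $M$ and $M'$ be oriented homotopy $7$-spheres with metrics of equal volume. By \cite{OU} there is a homeomorphism between them preserving orientation and volume. Both are parallelizable, so it extends to the cosphere bundles $M\times S^6$ and $M'\times S^6$. Their K-theory is torsion-free and the Todd classes are trivial, so the Atiyah--Singer formula shows that the class of the extension is preserved. The two calculi are thus equivalent. The restriction $K^0(\CCC(S^*M))\to K^0(\CCC(M))$ is onto, so the end of the proof of Theorem \ref{Lift} also gives $C^*(\T^+M)\cong C^*(\T^+M')$.
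\end{example}

\begin{remark}
The existence part of Theorem \ref{Main} applies when there is no filtration at all. Let $\G\to M$ be a smooth family of graded groups, with an isomorphism of vector bundles $\operatorname{Lie}(\G)\cong TM$. By \cite{Cren} we still have $\Sigma(\G)\rtimes\R\cong C^*_0(\G)$. The Plancherel trace is scaled by the dilations, so it gives a faithful KMS functional on $\Sigma(\G)$, and the Dolbeault class gives an element of $K^1(\Sigma(\G))$. There is exactly one calculus with these invariants, up to equivalence. It is the filtered calculus whenever $\G$ is the osculating groupoid of a filtration.
\end{remark}

In this sense the completed filtered calculus satisfies an $h$-principle, both for existence and for uniqueness. The remainders in our equivalences are only compact, and the symbol algebra is taken as given. An invariant that separates two formally equivalent filtrations must therefore use more than the dynamical system $(\Psi^*_H(M),\R)$, for instance the operators of negative order.

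\end{document}
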